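\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin={25mm,25mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[PBW theorem for the Dunkl Laplace--Runge--Lenz algebra]{A short proof of the PBW theorem for the Dunkl Laplace--Runge--Lenz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
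Feigin and Hakobyan found a Poincar\'e--Birkhoff--Witt basis for the symmetry algebra $R_{g,\gamma}(W)$ of the Dunkl--Coulomb Hamiltonian of a finite Coxeter group $W$, and showed that its realisation by operators is faithful. We give a short elementary proof of this theorem for arbitrary $W$, $g$ and $\gamma$. After reduction modulo the symbol of the Hamiltonian, the Laplace--Runge--Lenz vector becomes proportional to the momentum, and linear independence can be read off from leading monomials. We also derive all the operator relations, and we recover the hidden $so(N+1)$ symmetry and maximal superintegrability.
\end{abstract}

\maketitle

\section{Introduction}

The degeneracy of the hydrogen spectrum was explained by Pauli \cite{Pauli} by means of the Laplace--Runge--Lenz (LRL) vector, and by Fock \cite{Fock} in terms of rotations of a four-dimensional space. In $N$ dimensions the LRL vector and the angular momenta, taken at a fixed non-zero energy, satisfy the relations of $so(N+1)$.

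This picture persists when partial derivatives are replaced by the Dunkl operators \cite{Dunkl} of a finite Coxeter group $W$. These operators underlie both the integrability of Calogero--Moser systems \cite{Heckman} and the theory of rational Cherednik algebras \cite{EG}. The algebra $H_g^{so(N)}(W)$ of Dunkl angular momenta has a basis labelled by non-crossing diagrams \cite{FH15} (see also \cite{BFH}). A Dunkl LRL vector was found in \cite{GLV} for the root system $A_1\times A_1$ and in \cite{HN} for $A_{N-1}$. In some cases these symmetries have since been included in a deformation of $so(N+1,2)$ \cite{Quesne,Hak}.

Arbitrary $W$ was treated by Feigin and Hakobyan \cite{FH}. They defined an algebra $R_{g,\gamma}(W)$ by generators and relations. Their main theorem says that certain non-crossing monomials form a basis of this algebra and remain linearly independent as operators. The substance of the theorem is the independence. To prove it they adjoin the square root $p_{N+1}=(-\sum p_i^2)^{1/2}$ and a new coordinate $x_{N+1}$, so that the classical LRL vector becomes part of an angular momentum in dimension $N+1$. They establish the independence of non-crossing monomials by induction on the dimension, find a basis modulo the Casimir element, and bring a generic point of the zero set of the Casimir element to a normal form. They conclude by the Nullstellensatz and a quoted result on the integrality of that zero scheme. We know of no other proof in the literature.

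In the present paper all these steps are replaced by one observation. The symbols of the Hamiltonian and of the LRL vector are
\[
h=(p,p),\qquad A_i^{cl}=(x,p)\,p_i-h\,x_i .
\]
Any linear dependence can be divided by a power of $h$ and then reduced modulo $h$. This turns $A_i^{cl}$ into $(x,p)p_i$, and the factor $(x,p)$ cancels. The remaining products of angular momenta and momenta have distinct leading monomials. None of these is divisible by $p_N^2$, which is the leading monomial of $h$, so there can be no dependence.

The non-crossing basis for products of $2\times2$ minors is classical \cite{RTW,KR}. So are the ideas of distinguishing its elements by leading terms and of removing crossings by decreasing a total length (see e.g.\ \cite{Lehner} and \cite{HMSV}, respectively). The passage to highest symbols is as in \cite{FH15,FH}. What is new here is the reduction modulo $h$, together with a more economical derivation of the operator relations. No statement of \cite{FH} or \cite{FH15} is assumed.

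Section \ref{sec2} fixes notation, and the operator relations are derived in Section \ref{sec3}. The basis theorem is Theorem \ref{main} of Section \ref{sec4}. In Section \ref{sec5} we deduce the isomorphism with a central quotient of $H_g^{so(N+1)}(W)$ and the maximal superintegrability of the Calogero--Moser--Coulomb system.

\section{Preliminaries on Dunkl operators}\label{sec2}

Let $\cR\subset\R^N$ be a Coxeter root system with positive half $\cR_+$, reflections $s_\alpha$ and group $W$. Let $g\colon\cR\to\C$ be a $W$-invariant function, and put $r=(x,x)^{1/2}$. All operators act on smooth functions on the set $U\subset\R^N\setminus\{0\}$ of points lying on no mirror.

Denote by $\cD$ the algebra of operators $\sum_{w\in W}D_w w$, where the $D_w$ are differential operators on $U$. Since $W$ acts freely on $U$, the jets of a function at the points of an orbit can be prescribed independently. Hence the $D_w$ are unique, and the filtration of $\cD$ by order has associated graded algebra $C^\infty(U)[p_1,\dots,p_N]\rtimes W$. Here $p_i$ is the symbol of $\partial_i$.

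The Dunkl operators are
\[
\nabla_\xi=\partial_\xi-\sum_{\alpha\in\cR_+}\frac{g_\alpha(\alpha,\xi)}{(\alpha,x)}s_\alpha ,
\]
and we write $\nabla_i$ for $\nabla_{e_i}$, where $e_1,\dots,e_N$ is an orthonormal basis. We take as known only their basic properties \cite{Dunkl,EG}:
\begin{equation}\label{basic}
[\nabla_i,\nabla_j]=0,\quad w\nabla_\xi=\nabla_{w(\xi)}w,\quad
[\nabla_i,x_j]=S_{ij}:=\delta_{ij}+\sum_{\alpha\in\cR_+}\frac{2g_\alpha\alpha_i\alpha_j}{(\alpha,\alpha)}s_\alpha .
\end{equation}
Note that $S_{ij}=S_{ji}$. Put
\[
\nabla^2=\sum_i\nabla_i^2,\qquad S=-\sum_{\alpha\in\cR_+}g_\alpha s_\alpha,\qquad
\sigma=S-\tfrac{N-1}2,\qquad E=r\partial_r+\tfrac{N-1}2 .
\]
The shifted Euler operator $E$ is familiar from the conformal algebra of the Coulomb problem (cf.\ \cite{Hak}). The operators $\nabla^2$, $r$, $E$ commute with $W$, and hence with $\sigma$. We will constantly use the rule $EX=X(E+d)$ for an operator $X$ homogeneous of degree $d$, where $x_i$ and $r$ have degree $1$ and $\nabla_i$ has degree $-1$.

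\begin{lem}\label{lem-basic}
For all $i$ and all integers $m$,
\begin{gather}
(x,\nabla):=\sum_j x_j\nabla_j=E+\sigma,\qquad (\nabla,x):=\sum_j\nabla_jx_j=E+1-\sigma,\label{traces}\\
[\nabla^2,x_i]=2\nabla_i,\qquad [\nabla_i,r^m]=mr^{m-2}x_i,\qquad
[\nabla^2,r^m]=mr^{m-2}(2E+m-1).\label{comms}
\end{gather}
\end{lem}

\begin{proof}
The first formula in \eqref{traces} follows from the definition of $\nabla_j$, and the second from $\sum_jS_{jj}=1-2\sigma$. We have $[\nabla^2,x_i]=\sum_j(\nabla_jS_{ij}+S_{ij}\nabla_j)$, which equals $2\nabla_i$ because $s_\alpha$ anticommutes with $\nabla_\alpha$. The formula for $[\nabla_i,r^m]$ holds since $r$ is $W$-invariant. It gives $[\nabla^2,r^m]=m(\nabla,x)r^{m-2}+mr^{m-2}(x,\nabla)$, and \eqref{traces} applies.
\end{proof}

\section{Symmetries of the Dunkl--Coulomb Hamiltonian}\label{sec3}

Fix $\gamma\in\C$. Along with the Dunkl--Coulomb Hamiltonian $H$ we use an auxiliary operator $K$:
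\[
H=\nabla^2+2v,\qquad K=\nabla^2+v,\qquad\text{where } v=\gamma/r .
\]
The relations of this section are due to \cite{FH15,FH}.

\subsection{Angular momenta}
By the symmetry of $S_{ij}$, the Dunkl angular momenta can be written in two ways:
\begin{equation}\label{L}
L_{ij}=x_i\nabla_j-x_j\nabla_i=\nabla_jx_i-\nabla_ix_j .
\end{equation}
By \eqref{comms} they commute with $\nabla^2$ and $r^m$. Being of degree $0$, they also commute with $E$. Choosing the form in \eqref{L} which ends with the same letter as $y$, we see at once that for $y=x$ and for $y=\nabla$
\begin{equation}\label{cyc}
L_{ij}y_k+L_{jk}y_i+L_{ki}y_j=0 .
\end{equation}
Choosing the other form, we get in both cases
\begin{equation}\label{vec}
[L_{ij},y_k]=y_iS_{jk}-y_jS_{ik}.
\end{equation}

\begin{lem}\label{lem-L}
For all $i,j,k,l$ we have
\begin{gather}
[L_{ij},L_{kl}]=L_{il}S_{jk}+L_{jk}S_{il}-L_{ik}S_{jl}-L_{jl}S_{ik},\label{LL}\\
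L_{ij}(L_{kl}-S_{kl})+L_{jk}(L_{il}-S_{il})+L_{ki}(L_{jl}-S_{jl})=0.\label{crossL}
\end{gather}
Moreover,
\begin{equation}\label{Lsq}
L^2:=\sum_{i<j}L_{ij}^2=r^2\nabla^2-E(E-1)+\sigma+\sigma^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{vec}, the commutator $[L_{ij},L_{kl}]$ equals
\[
x_i(S_{jk}\nabla_l-S_{jl}\nabla_k)-x_j(S_{ik}\nabla_l-S_{il}\nabla_k)
+x_k(\nabla_iS_{jl}-\nabla_jS_{il})-x_l(\nabla_iS_{jk}-\nabla_jS_{ik}).
\]
The Jacobi identity gives $[S_{jk},\nabla_l]=[S_{jl},\nabla_k]$. So the elements $S$ in the first two brackets can be moved to the right, which yields \eqref{LL}. Relation \eqref{crossL} follows from \eqref{cyc}, since $L_{kl}-S_{kl}=x_k\nabla_l-\nabla_kx_l$. Finally,
\[
L^2=\sum_{i,j}L_{ij}x_i\nabla_j=\sum_j\big(\nabla_jr^2-(\nabla,x)x_j\big)\nabla_j
=r^2\nabla^2+\big(2-(\nabla,x)\big)(x,\nabla),
\]
and \eqref{traces} gives \eqref{Lsq}.
\end{proof}

\subsection{Laplace--Runge--Lenz vector}
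The components of the Dunkl LRL vector are
\[
A_i=-\frac12\sum_j(L_{ij}\nabla_j+\nabla_jL_{ij})+\frac12[\nabla_i,S]-vx_i .
\]
By \eqref{L} the sum over $j$ equals $x_i\nabla^2-(x,\nabla)\nabla_i+\nabla^2x_i-\nabla_i(\nabla,x)$. By Lemma \ref{lem-basic} this is $2x_i\nabla^2-2E\nabla_i+[\nabla_i,S]$. Therefore
\begin{equation}\label{A}
A_i=E\nabla_i-x_iK=\nabla_i(E-1)-x_iK=(E+2)\nabla_i-Kx_i .
\end{equation}
The last two forms appear in \cite{FH}, as does the computation of $[A_i,A_j]$ below.

\begin{prop}\label{prop-A}
For all $i,j,k$ we have
\begin{gather}
[L_{ij},A_k]=A_iS_{jk}-A_jS_{ik},\qquad L_{ij}A_k+L_{jk}A_i+L_{ki}A_j=0,\label{LA}\\
[H,A_i]=0,\qquad [A_i,A_j]=HL_{ij},\qquad \sum_iA_i^2=H(L^2-\sigma^2)+\gamma^2.\label{AA}
\end{gather}
\end{prop}

\begin{proof}
The first relation in \eqref{LA} follows from \eqref{vec} and the last form in \eqref{A}. The second follows from \eqref{cyc} and the middle form.

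Homogeneity and \eqref{comms} give
\[
[H,E]=2K,\quad [H,x_i]=2\nabla_i,\quad [H,\nabla_i]=2[K,\nabla_i]=\frac{2\gamma x_i}{r^3},\quad
[H,K]=\frac{2\gamma}{r^3}(E-1).
\]
Hence, by the first form in \eqref{A},
\[
[H,A_i]=2[K,\nabla_i]+E[H,\nabla_i]-x_i[H,K]=\frac{2\gamma x_i}{r^3}\big(1+(E-2)-(E-1)\big)=0 .
\]

The other two relations are the skew part and the trace of the product
\[
A_iA_j=(E+2)\nabla_i\nabla_j(E-1)+Kx_ix_jK-(E+2)\nabla_ix_jK-Kx_i\nabla_j(E-1).
\]
By homogeneity, $(E+2)K-K(E-1)=H$. In view of \eqref{L}, this gives $[A_i,A_j]=HL_{ij}$. In view of \eqref{traces}, it also gives
\begin{align*}
\sum_iA_i^2&=Kr^2K+H\sigma+(E+2)\nabla^2(E-1)-(E+2)(E+1)K-KE(E-1)\\
&=Kr^2K+H\sigma-\nabla^2E(E-1)-2vE^2 ,
\end{align*}
where we moved $E$ to the right. By \eqref{comms},
\[
Kr^2K=Hr^2\nabla^2+\gamma[\nabla^2,r]+\gamma^2=Hr^2\nabla^2+2vE+\gamma^2 .
\]
Thus $\sum_iA_i^2=H\big(r^2\nabla^2-E(E-1)+\sigma\big)+\gamma^2$, and it remains to use \eqref{Lsq}.
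\end{proof}

\section{Basis of the symmetry algebra}\label{sec4}

The algebra $R=R_{g,\gamma}(W)$ of \cite{FH} is generated by $\C W$, a central element $\cH$, and elements $\cA_i$ and $\cL_{ij}=-\cL_{ji}$, where $1\le i,j\le N$. Writing $\cA_\xi=\sum\xi_i\cA_i$ and $\cL_{\xi\eta}=\sum\xi_i\eta_j\cL_{ij}$, the relations are
\begin{gather}
w\cA_\xi=\cA_{w(\xi)}w,\qquad w\cL_{\xi\eta}=\cL_{w(\xi)w(\eta)}w,\label{R1}\\
[\cL_{ij},\cL_{kl}]=\cL_{il}S_{jk}+\cL_{jk}S_{il}-\cL_{ik}S_{jl}-\cL_{jl}S_{ik},\label{R2}\\
[\cL_{ij},\cA_k]=\cA_iS_{jk}-\cA_jS_{ik},\qquad [\cA_i,\cA_j]=\cH\cL_{ij},\label{R3}\\
\cL_{ij}(\cL_{kl}-S_{kl})+\cL_{jk}(\cL_{il}-S_{il})+\cL_{ki}(\cL_{jl}-S_{jl})=0,\label{R4}\\
\cL_{ij}\cA_k+\cL_{jk}\cA_i+\cL_{ki}\cA_j=0,\label{R5}\\
\sum_i\cA_i^2=\cH\Big(\sum_{i<j}\cL_{ij}^2-\sigma^2\Big)+\gamma^2 .\label{R6}
\end{gather}
(The relation $[\cH,w]=0$ is implicit in \cite{FH}.) The operators $L_{ij}$, $A_i$ satisfy \eqref{R1} by \eqref{basic}, \eqref{L} and \eqref{A}, and the other relations were verified in Section \ref{sec3}. So there is a homomorphism
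\[
\rho\colon R\to\cD,\qquad \cL_{ij}\mapsto L_{ij},\quad\cA_i\mapsto A_i,\quad\cH\mapsto H,\quad w\mapsto w .
\]

An \emph{arc} is a pair $(i,j)$ with $1\le i<j\le N+1$. Its left end is $i$ and its right end is $j$. A \emph{diagram} is a finite multiset of arcs. It is \emph{non-crossing} if it has no two arcs $(i,k)$, $(j,l)$ with $i<j<k<l$. We call it \emph{reduced} if it is non-crossing and contains the arc $(N,N+1)$ at most once.

Put $X_{ij}=\cL_{ij}$ for $j\le N$ and $X_{i,N+1}=\cA_i$. For a diagram $\Gamma$ let
\[
X_\Gamma=\cL_{12}^{n_{12}}\cdots\cL_{N-1,N}^{n_{N-1,N}}\,\cA_1^{k_1}\cdots\cA_N^{k_N}
\]
be the product of the $X_{ij}$ over its arcs, with the $\cL_{ij}$ in lexicographic order. For reduced $\Gamma$ we thus have $k_N\le1$. We filter $R$ by setting $\deg w=0$, $\deg\cL_{ij}=1$ and $\deg\cA_i=\deg\cH=2$.

\begin{lem}\label{span}
The elements $X_\Gamma\cH^qw$, with $\Gamma$ reduced, $q\ge0$ and $w\in W$, span $R$. If relation \eqref{R6} is omitted, the resulting algebra is spanned by such elements with $\Gamma$ non-crossing.
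\end{lem}

\begin{proof}
It suffices to work in $\gr R$. By \eqref{R1}--\eqref{R3}, the elements of $W$ can be moved to the right and the $X_{ij}$ commute there. Relations \eqref{R4}--\eqref{R6} give
\begin{gather*}
X_{ik}X_{jl}=X_{ij}X_{kl}+X_{jk}X_{il}\qquad(i<j<k<l\le N+1),\\
X_{N,N+1}^2=-\sum_{i<N}X_{i,N+1}^2+\cH\sum_{i<j\le N}X_{ij}^2 .
\end{gather*}
Give $X_{ij}$ the weight $i+j+\sqrt{j-i}$, give $\cH$ the weight $0$, and add weights in a product. In both relations each term on the right is lighter than the left-hand side. For the first this holds because the square root is strictly increasing and strictly concave. For the second it holds because the weight of $X_{ij}$ is at most $2j$, with equality only if $j=i+1$, so that $X_{N,N+1}$ is the unique heaviest generator.

Each degree contains finitely many monomials, so replacing left-hand sides by right-hand sides terminates. It ends with reduced diagrams, or with non-crossing ones if only the first relation is used.
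\end{proof}

For a diagram $\Gamma$ define the monomial $\mu_\Gamma=\prod_{(i,j)\in\Gamma}p_ix_j$.

\begin{lem}\label{ends}
A non-crossing diagram $\Gamma$ is determined by $\mu_\Gamma|_{x_{N+1}=1}$.
\end{lem}

\begin{proof}
Since $\mu_\Gamma$ has equal degrees in $x$ and in $p$, the exponent of $x_{N+1}$ can be recovered. So we know the multisets of left ends and of right ends. Let $j$ be the smallest right end, and let $i$ be the largest left end less than $j$. Then $(i,j)\in\Gamma$, since otherwise $\Gamma$ would contain crossing arcs $(i',j)$ and $(i,j')$ with $i'<i<j<j'$. Remove this arc and use induction.
\end{proof}

By \eqref{L} and \eqref{A}, the symbols of $L_{ij}$, $A_i$ and $H$, of orders $1$, $2$ and $2$, are
\[
M_{ij}=x_ip_j-x_jp_i,\qquad A_i^{cl}=up_i-hx_i,\qquad h=\sum_ip_i^2,\qquad\text{where } u=\sum_ix_ip_i .
\]
Let $X_\Gamma^{cl}\in\C[x,p]$ be obtained from $X_\Gamma$ by replacing $\cL_{ij}$ with $M_{ij}$ and $\cA_i$ with $A_i^{cl}$. The next statement is the main step.

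\begin{prop}\label{key}
Let $N\ge2$. The polynomials $X_\Gamma^{cl}h^q$, with $\Gamma$ reduced and $q\ge0$, are linearly independent.
\end{prop}

\begin{proof}
Suppose that $\sum c_{\Gamma,q}X_\Gamma^{cl}h^q=0$ is a non-trivial relation. For the grading $\deg p_i=1$, $\deg x_i=-1$, the polynomial $X_\Gamma^{cl}h^q$ has degree $k_1+\dots+k_N+2q$. Passing to a homogeneous component and dividing by a power of $h$, we may assume that all terms have the same degree $k$ and that some $c_{\Gamma,0}\neq0$.

Let $P_\Gamma$ be obtained from $X_\Gamma$ by replacing $\cL_{ij}$ with $M_{ij}$ and $\cA_i$ with $p_i$, and put $f=\sum_\Gamma c_{\Gamma,0}P_\Gamma$. Since $A_i^{cl}\equiv up_i \pmod h$, our relation shows that $h$ divides $u^kf$. The quadratic form $u$ has rank $2N\ge4$, so it is irreducible, and it does not divide $h$. Hence $h$ divides $f$.

Order monomials lexicographically with $x_N>\dots>x_1>p_N>\dots>p_1$. For $i<j$ the leading monomial of $M_{ij}$ is $p_ix_j$, so the leading monomial of $P_\Gamma$ is $\mu_\Gamma|_{x_{N+1}=1}$. These monomials are distinct by Lemma \ref{ends}. Therefore $f\ne0$, and its leading monomial is one of them. That monomial contains $p_N$ to the power $k_N\le1$, because $(N,N+1)$ is the only arc with left end $N$. But the leading monomial of a non-zero multiple of $h$ is divisible by $p_N^2$. This is a contradiction.
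\end{proof}

\begin{thm}[Feigin--Hakobyan \cite{FH}]\label{main}
Let $N\ge2$, and let $W$, $g$ and $\gamma$ be arbitrary. The elements $X_\Gamma\cH^qw$, with $\Gamma$ reduced, $q\ge0$ and $w\in W$, form a basis of $R_{g,\gamma}(W)$. Their images under $\rho$ are linearly independent, so $\rho$ is injective.
\end{thm}

\begin{proof}
The elements span by Lemma \ref{span}. Suppose that their images satisfy a non-trivial linear relation, and let $d$ be the largest filtration degree of an element occurring in it. The symbol of order $d$ of this relation is a non-trivial relation between the elements $X_\Gamma^{cl}h^qw$. Taking the coefficient of a suitable $w$ contradicts Proposition \ref{key}.
\end{proof}

\begin{rem}
The case $N=1$ is not excluded explicitly in \cite{FH}, and it can be settled directly. Here $S^2$ is a scalar and $R=\big(\C[\cA_1,\cH]/(\cA_1^2+S^2\cH-\gamma^2)\big)\rtimes W$, so the stated elements form a basis. We have $A_1=-S\nabla_1-\gamma\operatorname{sgn}x_1$. If $S\ne0$, the symbols $(-Sp_1)^kp_1^{2q}w$ with $k\le1$ are linearly independent. If $S=0$ and $\gamma\ne0$, the same is true of $(\operatorname{sgn}x_1)^kp_1^{2q}w$. In both cases $\rho$ is injective. If $S=0$ and $\gamma=0$, then $A_1=0$ and injectivity fails.
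\end{rem}

\section{Hidden symmetry and superintegrability}\label{sec5}

Regard $\cR$ as a root system in $\R^N\oplus\R$, so that $S_{i,N+1}=\delta_{i,N+1}$. The algebra $H_g^{so(N+1)}(W)$ is generated by $W$ and the operators $L_{ij}$, $1\le i,j\le N+1$. Formula \eqref{Lsq} in dimension $N+1$ shows that
\[
\cI_{N+1}=\sum_{i<j\le N+1}L_{ij}^2-S(S-N+1)
\]
is central in this algebra.

\begin{thm}[\cite{FH}]\label{iso}
Let $a\in\C^\times$, $c^2=-a$ and $b=\frac{(N-1)^2}4-\frac{\gamma^2}a$. The assignment $\cL_{ij}\mapsto L_{ij}$, $\cA_i\mapsto cL_{i,N+1}$, $w\mapsto w$ defines an isomorphism
\[
R_{g,\gamma}(W)/(\cH-a)\;\cong\;H_g^{so(N+1)}(W)/(\cI_{N+1}-b).
\]
\end{thm}

\begin{proof}
Let $R'$ be the algebra defined by \eqref{R1}--\eqref{R5} with $\cH=a$. The images of these relations are the $W$-equivariance of the $L_{ij}$ and special cases of \eqref{LL} and \eqref{crossL} in dimension $N+1$. For example, $[L_{i,N+1},L_{j,N+1}]=-L_{ij}$. So the assignment defines a surjection $R'\to H_g^{so(N+1)}(W)$.

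By Lemma \ref{span}, the elements $X_\Gamma w$ with $\Gamma$ non-crossing span $R'$. Up to powers of $c$, their images have symbols $\big(\prod_{(i,j)\in\Gamma}M_{ij}\big)w$. For the lexicographic order as above in $N+1$ pairs of variables, these products have leading monomials $\mu_\Gamma$, which are distinct by Lemma \ref{ends}. Hence the surjection is an isomorphism. It sends the difference of the two sides of \eqref{R6} to $-a(\cI_{N+1}-b)$, and the statement follows.
\end{proof}

(The 2019 version of \cite{FH} has $c^{-1}$ in place of $c$; the value $c^2=-a$ is forced by \eqref{R3}.)

For $Q=\sum_wD_ww\in\cD$ put $\Res Q=\sum_wD_w$. This differential operator agrees with $Q$ on $W$-invariant functions, so $\Res$ is multiplicative on operators commuting with $W$. By \cite{Heckman},
\[
\Res H=\sum_i\partial_i^2-\sum_{\alpha\in\cR_+}\frac{g_\alpha(g_\alpha-1)(\alpha,\alpha)}{(\alpha,x)^2}+\frac{2\gamma}r .
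\]
For completeness we recall how maximal superintegrability is deduced in \cite{FH}.

\begin{cor}
Let $N\ge2$. There are differential operators $J_1=\Res H,J_2,\dots,J_{2N-1}$ which commute with $\Res H$ and have algebraically independent symbols.
\end{cor}

\begin{proof}
Let $B$ be the algebra generated by the $M_{ij}$, the $A_i^{cl}$ and $h$. Consider its $2N-1$ elements $h$, $A_1^{cl}$, $M_{1j}$ ($2\le j\le N$) and $M_{j,j+1}$ ($2\le j<N$). Every monomial in them has a reduced diagram, so they are algebraically independent by Proposition \ref{key}. Since $B$ is integral over $B^W$, we can complete $h$ to $2N-1$ algebraically independent elements of $B^W$ which are homogeneous in $p$. Each of them is the symbol of an operator in $\rho(R)$, and we lift $h$ to $H$. Average these operators over conjugation by $W$ and apply $\Res$. Both steps preserve the symbols, and the resulting operators commute with $\Res H$.
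\end{proof}

\section{Concluding remarks}

The parameters $g$ and $\gamma$ enter the proof of Theorem \ref{main} only through terms of lower order. Once the operator relations are known, the theorem rests on two facts about polynomials: $A_i^{cl}\equiv(x,p)p_i\pmod h$, and a non-crossing diagram is determined by the ends of its arcs. The first fact also accounts for the condition $k_N\le1$ in the basis, which is the usual normal form for polynomials in $p$ modulo $p_1^2+\dots+p_N^2$.

We have not revisited the superintegrability of the restricted systems without full Coxeter symmetry, which is also proved in \cite{FH}. That argument uses the basis theorem only through the transcendence degree of $B$, so Proposition \ref{key} can be substituted there.

\end{document}
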